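\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\occ}{\ensuremath{\mathit{occ}}}
\newcommand{\tail}{\ensuremath{\mathrm{tail}}}
\newcommand{\last}{\ensuremath{\mathrm{last}}}
\newcommand{\zla}{\textup{\texttt{ZL78}}}
\newcommand{\zlb}{\textup{\texttt{ZL77}}}
\newcommand{\zlw}{\textup{\texttt{ZLW}}}

\title{Simpler Approximate String Matching and Regular Expression Matching on Ziv-Lempel Compressed Texts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bille, Fagerberg, and G{\o}rtz proved a time-space trade-off for approximate string matching on \zla\ compressed texts, in which the working space can be smaller than the compressed text. We give a simpler proof. The algorithm is a single left-to-right loop over the text, and its only data structures are arrays and lists. Replacing one subroutine makes it deterministic at no cost in time or space. We also give a short proof of their trade-off for regular expression matching, saving a logarithmic factor per reported match.
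\end{abstract}

\section{Introduction}
Large texts are usually stored compressed, and expanding a text just to search it wastes both time and memory. In \emph{compressed pattern matching} we receive a pattern and a compressed representation $Z$ of a text $Q$, and we want to locate the pattern in $Q$ at a cost governed by the length $n$ of $Z$. For the \zla\ and \zlw\ schemes~\cite{ZL1978,Welch1984}, exact matching was treated by Amir, Benson, and Farach~\cite{ABF1996}. Most algorithms for these schemes keep a record for every phrase and so need $\Omega(n)$ working space.

Bille, Fagerberg, and G{\o}rtz~\cite{BFG} showed that much of this information can be recomputed on demand, and obtained time-space trade-offs for approximate string matching and regular expression matching. This paper gives elementary proofs of both. Our main concern is the first, whose proof consists of Lemma~\ref{lem:pairs} and Section~\ref{sec:approx} up to the end of Section~\ref{sec:analysis}.

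\subsection{Approximate String Matching}
Fix a pattern $P$ of length $m$ and a threshold $k<m$. A position $j$ of a string $S$ is a \emph{match} if some substring $S[i,j]$ can be turned into $P$ by at most $k$ insertions, deletions, and substitutions. The task is to list the matches in $Q$, and $\occ$ denotes their number. On an uncompressed text of length $u$ this takes $O(um)$ time by dynamic programming~\cite{Sellers1980}, or $O(uk)$ time by the method of Landau and Vishkin~\cite{LV1989}. On \zla/\zlw\ texts, K{\"a}rkk{\"a}inen, Navarro, and Ukkonen~\cite{KNU2003} obtained $O(nmk+\occ)$ time with $O(nmk)$ space.

The main theorem of~\cite{BFG} is a reduction to the uncompressed problem. Take any algorithm for that problem, which we call the \emph{matcher}, and let $t(m,u,k)$ and $s(m,u,k)$ be its time and space on texts of length $u$.

\begin{theorem}[Bille, Fagerberg, and G{\o}rtz]\label{thm:approx}
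For every $\tau\geq 1$, the matches of $P$ with at most $k$ errors in a text given by a \zla\ compressed string of length $n$ can be listed in
\[
O\bigl(n(\tau+m+t(m,2m+2k,k))+\occ\bigr)
\]
expected time and $O(n/\tau+m+s(m,2m+2k,k)+\occ)$ space.
\end{theorem}

It is noted in~\cite{BFG} that with $O(n)$ additional space the time bound holds in the worst case and extends to \zlw. Our proof gives this too. In Section~\ref{sec:det}, which is not needed for Theorem~\ref{thm:approx}, we show that for \zla\ the worst-case bound requires no additional space.

Later work gave reductions of this kind for grammars~\cite{BLRSSW} and for \zlb~\cite{BEGGP}, and Gawrychowski and Straszak~\cite{GS2013} found a faster \zla/\zlw\ algorithm for small $k$. The space bounds in these papers are at least linear in the compressed size, so they do not imply Theorem~\ref{thm:approx}. The only earlier proof of the trade-off known to us is the original one.

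\subsection{Regular Expression Matching}
For a regular expression $R$ of length $m$, a position $j$ of $Q$ is a match if some nonempty substring $Q[i,j]$ belongs to the language of $R$. Thompson's algorithm~\cite{Thomp1968} finds the matches in an uncompressed text in $O(m)$ time per character. The first algorithm for \zla/\zlw\ texts is due to Navarro~\cite{Navarro2003}, and its space was reduced in~\cite{BFG}. We prove the following.

\begin{theorem}\label{thm:regex}
For every $\tau\geq 1$, the matches of $R$ in a text given by a \zla\ or \zlw\ compressed string of length $n$ can be listed deterministically in $O(nm(m+\tau)+\occ\cdot m)$ time and $O(nm^2/\tau+nm)$ space.
\end{theorem}

This is the second theorem of~\cite{BFG}, with $\occ\cdot m$ in place of $\occ\cdot m\log m$.

\subsection{Techniques}
We keep the overall plan of~\cite{BFG}, which builds on~\cite{ABF1996,KNU2003}: run the matcher around each phrase boundary, let a phrase inherit matches from the phrase it extends, and store a length and a shortcut pointer for only $O(n/\tau)$ phrases. Three changes remove the machinery that was used to carry it out.

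\begin{itemize}
\item In~\cite{BFG} the stored phrases are selected greedily in a separate pass over the dictionary trie, counted by a charging argument, and kept in a dynamic perfect hash table~\cite{DKMMRT1994}. We ignore the shape of the trie and take one random phrase from each block of $\tau$ consecutive ones. The size bound then holds by construction, and a membership test is one array access.

\item In~\cite{BFG} the inherited matches are located through a second hash table. But each phrase makes just one such lookup and can afford $O(\tau)$ time for it. We scan a list for the relevant block.

\item In~\cite{BFG} matches are classified by where they \emph{start}. A match can have several starts, so the classes overlap and must be merged, which requires sorted output from the matcher. We classify matches by where they \emph{end}. The two classes are disjoint and are reported directly.
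\end{itemize}

Attaching depths and pointers to random \zla\ phrases is not new: Dutta, Levi, Ron, and Rubinfeld~\cite{DLRR} do so, with independent choices, in a modified compression format that supports random access. Choosing one phrase per block lets us keep this information outside the input without a dictionary. The deterministic sweep in Section~\ref{sec:det} is related to the winding technique of Farach and Thorup~\cite{FT1998} and its batched use in~\cite{BEGGP}, both for \zlb. For Theorem~\ref{thm:regex} we use the stored transitions and last-match pointers of~\cite{Navarro2003,BFG}, select phrases by the folklore rule of depth modulo $\tau$, and replace a priority queue by a maximum.

\section{The Ziv-Lempel Compression Schemes}
A \zla\ \emph{compressed string} is a sequence $Z=(r_1,\alpha_1)\cdots(r_n,\alpha_n)$, where $\alpha_i$ is a character and the \emph{reference} $r_i$ satisfies $0\leq r_i<i$. It defines \emph{phrases} $p_0=\epsilon$ and $p_i=p_{r_i}\alpha_i$, and it represents $Q=p_1\cdots p_n$. We do not require the phrases to be distinct.

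We call the indices $0,\ldots,n$ \emph{elements}. They form a tree with root $0$ in which $r_i$ is the parent of $i$. The depth of $i$ is $\ell_i=|p_i|$, and the phrases of its ancestors, among which we count $i$ itself, are the prefixes of $p_i$. The tree need not be built: following $d$ references from $i$ in $Z$ reads the last $d$ characters of $p_i$ in $O(d)$ time.

We work on a RAM in which a character or a position fits in a word. As in~\cite{BFG}, the input is read-only and does not count towards the space. Rounding $\tau$ up to a power of two affects only constant factors, so we assume this has been done. The \emph{blocks} are the $\ceil{n/\tau}$ intervals $[1,\tau],[\tau+1,2\tau],\ldots$ that cover $[1,n]$. The last block may extend beyond $n$.

\subsection{Sampling Compression Elements}
References give cheap access to the end of a phrase, but we also need its length and its beginning. Given an integer $L\geq 1$, let $h_i$ be the ancestor of $i$ of depth $\min(\ell_i,L)$. Thus $p_{h_i}$ consists of the first $\min(\ell_i,L)$ characters of $p_i$.

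\begin{lemma}\label{lem:pairs}
The pairs $(\ell_1,h_1),\ldots,(\ell_n,h_n)$ can be generated one at a time, in this order, in $O(n\tau)$ expected time and $O(\ceil{n/\tau})$ space.
\end{lemma}

\begin{proof}
Mark one uniformly random index in each block, independently. An array with one cell per block holds the marked index and, once it has been generated, its pair. The root also counts as marked and has the pair $(0,0)$.

To process $i$, follow references to its nearest marked proper ancestor $y$, say at distance $d$. Since $y<i$, the pair of $y$ is available, and $\ell_i=\ell_y+d$. If $\ell_y\geq L$ then $h_i=h_y$. Otherwise we reach $h_i$ from $i$ by following $\max(0,\ell_i-L)<d$ references. The time is $O(d)$.

For $d>j$ to hold, the $j$ nearest proper ancestors of $i$ must exist, differ from the root, and be unmarked. If $c_B$ of them lie in block $B$, then Bernoulli's inequality gives
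\[
\Pr[d>j]\leq\prod_B\Bigl(1-\frac{c_B}{\tau}\Bigr)\leq\prod_B\Bigl(1-\frac1\tau\Bigr)^{c_B}=\Bigl(1-\frac1\tau\Bigr)^{j}.
\]
Summing over $j\geq0$ shows that $\mathrm{E}[d]\leq\tau$.
\end{proof}

\subsection{The \zlw\ Scheme}\label{sec:zlw}
When $O(n)$ space is allowed, \zlw\ reduces to the format above. A \zlw\ string encodes $Q=w_1\cdots w_n$, where each $w_i$ is given either as a single character or as $w_jf_{j+1}$ for some $j<i$. Here $f_i$ denotes the first character of $w_i$. In the second case $f_i=f_j$, so one scan computes all the $f_i$. Let $w_i'$ be $w_i$ without its first character, and put $q_i=w_i'f_{i+1}$ for $i<n$. Each $w_i'$ is empty or equals an earlier $q_j$, and $Q=f_1q_1\cdots q_{n-1}w_n'$. After dropping $w_n'$ if it is empty, every factor here is a single character or an earlier factor followed by one character. This gives a compressed string of length at most $n+1$ in $O(n)$ time and space.

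\section{Approximate String Matching}\label{sec:approx}
Set $L=m+k$, and let $\tail(S)$ be the suffix of $S$ of length $\min(|S|,L)$. We say that $S$ \emph{ends in a match} if $|S|$ is a match in $S$. We use only one fact about edit distance, and it is standard.

\begin{proposition}\label{prop:local}
A position $j$ is a match in $S$ if and only if $\tail(S[1,j])$ ends in a match.
\end{proposition}

\begin{proof}
A string within $k$ edits of $P$ has length at most $L$.
\end{proof}

\subsection{Searching for Matches}
The \emph{description} of element $i$ consists of
\begin{itemize}
\item the offset $u_i=|p_1\cdots p_{i-1}|$,
\item the strings $W_i=\tail(p_1\cdots p_{i-1})$ and $X_i=p_{h_i}$, and
\item the list $H_i$ of all matches $j>L$ in the string $p_i$.
\end{itemize}
Consider a position $u_i+j$ of $Q$ with $1\leq j\leq\ell_i$. If $j\leq L$, then $Q[1,u_i+j]$ has the same tail as $W_i\cdot X_i[1,j]$. If $j>L$, it has the same tail as $p_i[1,j]$. By Proposition~\ref{prop:local},
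\begin{equation}\label{eq:report}
u_i+j\text{ is a match in }Q\iff
\begin{cases}
|W_i|+j\text{ is a match in }W_iX_i & \text{if } j\leq L,\\
j\in H_i & \text{if } j>L.
\end{cases}
\end{equation}
So we run the matcher on $W_iX_i$ and report $u_i+j$ for each match $|W_i|+j$ with $j\geq1$. Then we report $u_i+j$ for each $j\in H_i$. Doing this for $i=1,\ldots,n$ reports every match in $Q$ exactly once. In particular,
\begin{equation}\label{eq:size}
\sum_{i=1}^n|H_i|\leq\occ.
\end{equation}

\subsection{Computing Descriptions}
Start with $u_1=0$, $W_1=\epsilon$, and $H_0$ empty. Give each block a list, called its \emph{bucket}, which is initially empty. For $i=1,\ldots,n$ do the following.
\begin{enumerate}
\item Take the next pair $(\ell_i,h_i)$ from Lemma~\ref{lem:pairs}. Read $X_i$ and $Y=\tail(p_i)$ by following at most $L$ references from $h_i$ and from $i$, respectively.
\item Look for $H_{r_i}$ by scanning the bucket of the block containing $r_i$. If $r_i=0$ or there is no entry, $H_{r_i}$ is empty. Let $H_i$ be a copy of $H_{r_i}$, and append $\ell_i$ if $\ell_i>L$ and the matcher finds that $Y$ ends in a match. If $H_i$ is nonempty, add $i$ and a pointer to $H_i$ to the bucket of the block containing $i$.
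\item Report the matches given by~\eqref{eq:report}.
\item Set $u_{i+1}=u_i+\ell_i$ and $W_{i+1}=\tail(W_iY)$.
\end{enumerate}
Step~2 is correct because $p_i=p_{r_i}\alpha_i$: the two phrases have the same matches before position $\ell_i$, and by Proposition~\ref{prop:local} the test on $Y$ decides position $\ell_i$. Step~4 is correct because $\tail(AB)=\tail(\tail(A)\,\tail(B))$ for all strings $A$ and $B$.

\subsection{Analysis}\label{sec:analysis}
Generating the pairs takes $O(n\tau)$ expected time. Each iteration scans one bucket of at most $\tau$ entries, spends $O(m+|H_i|)$ time reading, copying, and reporting, and calls the matcher at most twice on strings of length at most $2L=2m+2k$. (A shorter string can be padded on the right, ignoring matches in the padding.) By~\eqref{eq:size} the expected total is $O(n(\tau+m+t(m,2m+2k,k))+\occ)$.

The array of Lemma~\ref{lem:pairs} and the array of buckets have $\ceil{n/\tau}$ cells. Only nonempty lists are stored, so by~\eqref{eq:size} the contents of the buckets occupy $O(\occ)$ space. Everything else fits in $O(m+s(m,2m+2k,k))$ words that are reused in each iteration. This proves Theorem~\ref{thm:approx}.\hfill$\Box$

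\medskip
For $\tau=1$ the algorithm makes no random choices. Together with Section~\ref{sec:zlw}, this gives the worst-case bound for both \zla\ and \zlw\ with $O(n)$ additional space.

\subsection{Removing the Randomness}\label{sec:det}
Randomness enters only through Lemma~\ref{lem:pairs}. Hence the next lemma shows that Theorem~\ref{thm:approx} holds for a deterministic algorithm, with worst-case time and the same space. The idea is to let many walks to the root share their work.

\begin{lemma}\label{lem:det}
The pairs of Lemma~\ref{lem:pairs} can be generated in order deterministically in $O(n\tau)$ time and $O(\ceil{n/\tau})$ space.
\end{lemma}

\begin{proof}
Let $b=\ceil{n/\tau}$, and cut $[1,n]$ into $\ceil{n/b}\leq\tau$ \emph{segments} of at most $b$ consecutive elements. It suffices to compute the pairs of any one segment in $O(n)$ time and $O(b)$ space. Place a token on each of its elements.

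Visit all segments from right to left. In segment $B$, compute for each $x\in B$ its nearest ancestor $e(x)$ outside $B$ and the distance $d(x)$ to it. This is one left-to-right scan of $B$ using
\[
(e(x),d(x))=(e(r_x),\,d(r_x)+1),\qquad\text{where }(e(y),d(y))=(y,0)\text{ for }y\notin B.
\]
Then inspect all tokens, and move each one that stands on some $x\in B$ to $e(x)$. Tokens only move left, so all of them end at the root. The distances travelled by the token from $i$ add up to $\ell_i$.

Now return the tokens to their starting points and sweep again, with each token keeping track of its current depth. On entering $B$, let each token in $B$ write its depth at its position in a fresh table for $B$. A right-to-left scan of $B$ passes each written value, less one, to the parent if the parent lies in $B$. Every ancestor in $B$ of a token in $B$ now has its depth written. Compute $e$ and $d$ and move the tokens as before, except that $(e(x),d(x))=(x,0)$ whenever $x$ has a written depth of at most $L$. The token from $i$ then comes to rest at its nearest ancestor of depth at most $L$, which is $h_i$.

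Each sweep spends $O(b)$ time per segment, hence $O(n)$ in all, and stores only the tokens and the tables of one segment.
\end{proof}

\section{Regular Expression Matching}
Theorem~\ref{thm:regex} allows $O(n)$ space, so by Section~\ref{sec:zlw} we need only treat \zla. We also compute and store all depths $\ell_i=\ell_{r_i}+1$ and offsets $u_i$ at the outset.

\subsection{Automata and Matrices}
Thompson's construction~\cite{Thomp1968} produces in $O(m)$ time a nondeterministic automaton for $R$ with $O(m)$ states and transitions, some labelled $\epsilon$, a start state $\theta$, and a single final state $\phi\neq\theta$. For a character $\alpha$, define a Boolean matrix $T_\alpha$ by setting $T_\alpha[s,s']=1$ exactly when some path from $s$ to $s'$ spells $\alpha$, or $s=s'=\theta$. We never store $T_\alpha$. Its Boolean product with a row or column vector is found in $O(m)$ time by searching the automaton forwards or backwards.

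For a string $S$, let $T_S$ be the product of the matrices of its characters. The extra entry at $(\theta,\theta)$ lets the automaton wait before it starts reading. Hence $j$ is a match if and only if $T_{Q[1,j]}[\theta,\phi]=1$. Write $M_i=T_{p_i}$, so that $M_0$ is the identity.

\subsection{Searching for Matches}
The description of element $i$ now consists of
\begin{itemize}
\item the set $S_i$ of states $s$ with $T_{p_1\cdots p_i}[\theta,s]=1$, viewed also as a row vector, and
\item for each state $s$, the deepest ancestor $x$ of $i$ with $M_x[s,\phi]=1$, denoted $\last(s,i)$. If there is none, $\last(s,i)=0$.
\end{itemize}
The positions of the $i$th phrase are the numbers $u_i+\ell_x$ for the ancestors $x\neq0$ of $i$. Such a position is a match exactly when $M_x[s,\phi]=1$ for some $s\in S_{i-1}$. Deeper ancestors have larger indices, so the following loop lists each of these matches once. Start with $y=i$ and compute
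\[
x=\max_{s\in S_{i-1}}\last(s,y).
\]
If $x=0$, stop. Otherwise report $u_i+\ell_x$ and repeat with $y=r_x$. Each round takes $O(m)$ time, for a total of $O((n+\occ)m)$ over all phrases.

\subsection{Computing Descriptions}
If $\tau\leq n$, divide the elements $1,\ldots,n$ into $\tau$ classes by depth modulo $\tau$, and let $C$ be a smallest class, possibly empty. If $\tau>n$, let $C=\emptyset$. In both cases $|C|\leq n/\tau$, and every $i\geq1$ has a proper ancestor $y\in C\cup\{0\}$ at some distance $d\leq\tau$. We process the elements from left to right and store $M_i$ only for $i\in C$. Walking from $i$ to $y$ gives characters $\beta_1,\ldots,\beta_d$ with
\[
M_i=M_yT_{\beta_1}\cdots T_{\beta_d}.
\]
Applying the factors one at a time, we can multiply $M_i$ by a vector on either side in $O(m^2+\tau m)$ time. One such product gives $S_i=S_{i-1}M_i$, where $S_0=\{\theta\}$. A second gives column $\phi$ of $M_i$, and with it
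\[
\last(s,i)=
\begin{cases}
i & \text{if } M_i[s,\phi]=1,\\
\last(s,r_i) & \text{otherwise,}
\end{cases}
\]
where $\last(s,0)=0$. If $i\in C$, we also compute all of $M_i$ in $O(\tau m^2)$ time by applying $T_{\beta_1},\ldots,T_{\beta_d}$ to each row of $M_y$.

\subsection{Analysis}
The stored matrices cost $O(|C|\tau m^2)=O(nm^2)$ time and $O(nm^2/\tau)$ space. The descriptions cost $O(nm(m+\tau))$ time and $O(nm)$ space. Adding the $O((n+\occ)m)$ time for reporting proves Theorem~\ref{thm:regex}.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{ABF1996}
A.~Amir, G.~Benson, and M.~Farach.
Let sleeping files lie: Pattern matching in Z-compressed files.
\emph{J. Comput. Syst. Sci.}, 52(2):299--307, 1996.

\bibitem{BEGGP}
P.~Bille, M.~B. Ettienne, T.~Gagie, I.~L. G{\o}rtz, and N.~Prezza.
Decompressing Lempel-Ziv compressed text.
arXiv:1802.10347.

\bibitem{BFG}
P.~Bille, R.~Fagerberg, and I.~L. G{\o}rtz.
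Improved approximate string matching and regular expression matching on Ziv-Lempel compressed texts.
\emph{ACM Trans. Algorithms}, 6(1), 2009. arXiv:cs/0609085.

\bibitem{BLRSSW}
P.~Bille, G.~M. Landau, R.~Raman, K.~Sadakane, S.~R. Satti, and O.~Weimann.
Random access to grammar-compressed strings and trees.
\emph{SIAM J. Comput.}, 44(3):513--539, 2015. arXiv:1001.1565.

\bibitem{DKMMRT1994}
M.~Dietzfelbinger, A.~Karlin, K.~Mehlhorn, F.~Meyer auf der Heide, H.~Rohnert, and R.~E. Tarjan.
Dynamic perfect hashing: Upper and lower bounds.
\emph{SIAM J. Comput.}, 23(4):738--761, 1994.

\bibitem{DLRR}
A.~Dutta, R.~Levi, D.~Ron, and R.~Rubinfeld.
A simple online competitive adaptation of Lempel-Ziv compression with efficient random access support.
In \emph{Proc. Data Compression Conference}, 2013. arXiv:1301.2495.

\bibitem{FT1998}
M.~Farach and M.~Thorup.
String matching in Lempel-Ziv compressed strings.
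\emph{Algorithmica}, 20(4):388--404, 1998.

\bibitem{GS2013}
P.~Gawrychowski and D.~Straszak.
Beating $O(nm)$ in approximate LZW-compressed pattern matching.
In \emph{Proc. ISAAC}, 2013. arXiv:1308.6509.

\bibitem{KNU2003}
J.~K{\"a}rkk{\"a}inen, G.~Navarro, and E.~Ukkonen.
Approximate string matching on Ziv-Lempel compressed text.
\emph{J. Discrete Algorithms}, 1(3--4):313--338, 2003.

\bibitem{LV1989}
G.~M. Landau and U.~Vishkin.
Fast parallel and serial approximate string matching.
\emph{J. Algorithms}, 10(2):157--169, 1989.

\bibitem{Navarro2003}
G.~Navarro.
Regular expression searching on compressed text.
\emph{J. Discrete Algorithms}, 1(5--6):423--443, 2003.

\bibitem{Sellers1980}
P.~H. Sellers.
The theory and computation of evolutionary distances: Pattern recognition.
\emph{J. Algorithms}, 1(4):359--373, 1980.

\bibitem{Thomp1968}
K.~Thompson.
Regular expression search algorithm.
\emph{Commun. ACM}, 11(6):419--422, 1968.

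\bibitem{Welch1984}
T.~A. Welch.
A technique for high-performance data compression.
\emph{IEEE Computer}, 17(6):8--19, 1984.

\bibitem{ZL1978}
J.~Ziv and A.~Lempel.
Compression of individual sequences via variable-rate coding.
\emph{IEEE Trans. Inform. Theory}, 24(5):530--536, 1978.

\end{thebibliography}

\end{document}
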